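\documentclass[aps,prd]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Stable hydrogenlike molecules composed of two P-wave heavy mesons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He, Yan, An and Deng found numerically nine $D_1D_1$, $D_1D_2^*$ and $D_2^*D_2^*$ states below the thresholds of their own constituents. All nine lie above other open two-meson channels. We prove analytically that the QCD covalent bond can bind two P-wave mesons into states that are stable against every two-meson channel. We use the flip-flop quark model with adiabatic color, for heavy and light quark masses $M$ and $m$. With quadratic confinement and $\pi$, $\eta$ and $\sigma$ exchange, eight of the nine configurations occur as exact eigenstates. They are bound by at least 21 MeV for charm, and they have partners below every higher threshold. For a general central potential, $L^P=0^-$ is the only orbital sector whose continuum starts at two P-wave mesons. We show that it contains new bound states with $IJ^P=01^-$ and $10^-$. This holds for $M/m\ge8$ with quadratic confinement, and for $M/m\ge15$ with a family that includes realistic Coulomb-plus-quadratic and Coulomb-plus-linear potentials.
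\end{abstract}

\maketitle

\section{Introduction}

Since the discovery of the $X(3872)$~\cite{Belle}, many exotic hadrons have been found close to two-hadron thresholds. The $T_{cc}(3875)^+$~\cite{LHCb} is the first with two charm quarks. Its position just below $DD^*$ raises the question of whether excited charmed mesons also form molecules.

Pairs of the P-wave mesons $D_1$ and $D_2^*$ were first examined with meson-exchange forces, which favor isoscalar states~\cite{Wang,Dong}. At the quark level there is a further source of attraction. The light antiquarks can be shared between the two heavy quarks, like the electrons in a hydrogen molecule~\cite{Chen,DengZhu}. He, Yan, An and Deng~\cite{He} studied this QCD covalent bond numerically for two P-wave mesons in a relative S wave. They obtained nine states, with isospin, spin and orbital angular momentum
\begin{equation}
ISL=001,\ 010,\ 012,\ 100,\ 102,\ 110,\ 112,\ 120,\ 122,\label{nine}
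\end{equation}
lying 1.8 to 19.6 MeV below the thresholds of their constituents.

That criterion does not exclude rearrangement into lighter mesons, and the basis of Ref.~\cite{He} omits those channels. Can a molecule of two excited mesons remain bound when all of them are included?

The question needs a Hamiltonian defined on the whole four-body space. We use the flip-flop model of Lenz {\it et al.}~\cite{Lenz}, whose string rearrangement is also seen in lattice QCD~\cite{Okiharu}. Binding below the \emph{lowest} threshold has been studied in this model for quadratic~\cite{Lenz} and linear~\cite{VVR,Ay} confinement. Our subject is the doubly excited threshold. One of our two mechanisms is the separation of a coordinate, which Ref.~\cite{Lenz} used for equal masses. The other is an unnatural-parity selection rule known from four-body Coulomb systems~\cite{Mitroy}. We are not aware of an earlier proof that this rule leads to a bound tetraquark.

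The model is defined in Sec.~II and the trial functions in Sec.~III. Section IV contains the proofs and their limitations, and Sec.~V summarizes.

\section{Quark model}

Let $\mathbf R_{1,2}$ be the positions of two quarks of mass $M$, and $\mathbf s_{1,2}$ those of two antiquarks of mass $m$. We set
\[
\mathbf x=\mathbf R_1-\mathbf R_2,\qquad \mathbf y=\mathbf s_1-\mathbf s_2,\qquad
\mathbf z=\mathbf s_1+\mathbf s_2-\mathbf R_1-\mathbf R_2,
\]
together with $\mu=Mm/(M+m)$ and $\delta=m/(M+m)$. The quarks and antiquarks can be paired in two ways, with potential energies
\[
V_i=v\big(\tfrac12|\mathbf z+\mathbf u_i|\big)+v\big(\tfrac12|\mathbf z-\mathbf u_i|\big),\qquad \mathbf u_{1,2}=\mathbf y\mp\mathbf x .
\]
The system takes the lower one:
\begin{equation}
H=-\frac1\mu\big[\delta\,\Delta_x+(1-\delta)\Delta_y+\Delta_z\big]+\min(V_1,V_2)+U(y).\label{H}
\end{equation}
As in Ref.~\cite{He}, confinement acts inside each meson and is screened between mesons. Here the screening is complete, and the positions decide which particles form a meson.

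A single meson has the Hamiltonian $h=-\Delta/2\mu+v(r)$, with lowest P-wave level $E_{1P}$. We assume that $v$ is continuous and increasing, tends to infinity, and is at most Coulomb singular at the origin. Explicit bounds are given for
\begin{equation}
v(r)=-\frac ar+br+kr^2,\qquad a,b,k\ge0.\label{v}
\end{equation}
The central meson potential of Ref.~\cite{He} is the case $b=0$. We write $\omega=\sqrt{2k/\mu}$.

The term $U$ is the meson exchange between the antiquarks~\cite{VFV,He},
\begin{equation}
U=V^\sigma(y)+\sum_{\chi=\pi,\eta}n_\chi C_\chi\,\frac{m_\chi^2e^{-m_\chi y}-\Lambda_\chi^2e^{-\Lambda_\chi y}}{y},\qquad
C_\chi=\frac{g_{ch}^2}{48\pi m^2}\frac{\Lambda_\chi^2}{\Lambda_\chi^2-m_\chi^2}.\label{U}
\end{equation}
The $\sigma$ term is short ranged and negative everywhere. The spin-flavor factors are $n_\pi=(\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2)(\boldsymbol\tau_1\cdot\boldsymbol\tau_2)$ and $n_\eta=\epsilon\,\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2$. Of the $\eta$ mixing factor we use only $0\le\epsilon\le0.6$. We take $g_{ch}^2/4\pi=0.43$ and $(m_\pi,m_\eta,\Lambda_\pi,\Lambda_\eta)=(0.70,2.77,4.2,5.2)$ fm$^{-1}$~\cite{DPW}.

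To quote energies in MeV we use a parameter set from the same family of models~\cite{DCP}: $m=280$ MeV, $m_c=1602$ MeV, $m_b=4936$ MeV and $k=217.5$ MeV\,fm$^{-2}$, with $a=0.90$ for bottom mesons. Then $M/m=5.72$ and $\omega=266.6$ MeV for charm, while $M/m=17.6$ and $\omega=252.8$ MeV for bottom.

Color is treated adiabatically~\cite{VVR}. It is in the singlet--singlet state of the lower pairing, so $H$ has no color indices. We choose the relative phase of the two pairings so that color is odd under the exchange of either the quarks or the antiquarks, as for an antitriplet diquark. As in Ref.~\cite{He}, spin-orbit and tensor forces are absent, and $D_1$ and $D_2^*$ label the spin-singlet and spin-triplet P-wave mesons. We also omit the chromomagnetic term.

\section{Wave functions}

Exchanging the quarks reverses $\mathbf x$, and exchanging the antiquarks reverses $\mathbf y$. Let $S_h$ and $S_l$ be the spins of the heavy and light pairs. The Pauli principle gives
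\begin{equation}
\begin{aligned}
&\text{even in $\mathbf x$ and in $\mathbf y$:}&&S_h=1,\quad (I,S_l)=(0,0)\text{ or }(1,1),\\
&\text{odd in $\mathbf x$ and in $\mathbf y$:}&&S_h=0,\quad (I,S_l)=(0,1)\text{ or }(1,0).
\end{aligned}\label{pauli}
\end{equation}
The two mixed symmetries are allowed with the remaining combinations.

For $L^P=0^-$ we take $\Psi=\mathcal Df$, where $\mathcal D=\mathbf x\cdot(\mathbf y\times\mathbf z)$ and $f$ depends only on the Gram matrix $\mathcal G$ of the three vectors. Since $\mathcal D$ is linear in each vector, an integration by parts gives
\[
\int|\nabla_x(\mathcal Df)|^2=\int\mathcal D^2|\nabla_xf|^2,
\]
and likewise for $\mathbf y$ and $\mathbf z$. Three vectors in $d$ dimensions induce the measure $(\det\mathcal G)^{(d-4)/2}d\mathcal G$, and $\mathcal D^2=\det\mathcal G$. Hence the energy of $\mathcal Df$ in three dimensions equals that of $f$ in \emph{five} dimensions. This is an interdimensional degeneracy~\cite{Herrick}. In the same way, $E_{1P}$ is the ground energy of $h$ in five dimensions.

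We therefore work in $d=3$ or $5$, with scaled coordinates
\[
\mathbf x=\sqrt2\,r_0\,t\,\mathbf X,\qquad \mathbf y=\sqrt2\,r_0\mathbf Y,\qquad \mathbf z=\sqrt2\,r_0\mathbf Z,\qquad 0<t<1 .
\]
The bond is described by the Heitler--London function
\begin{equation}
\psi=e^{-(X^2+Y^2)/2}\cosh(\gamma\,\mathbf X\cdot\mathbf Y),\qquad 0<\gamma<1.\label{psi}
\end{equation}
The two exponentials in the hyperbolic cosine represent the two pairings. Their normalized overlap is $O=(1-\gamma^2)^{d/2}$. Gaussian integration gives
\begin{equation}
K\equiv\Big\langle-\frac{\delta}{t^2}\Delta_X-(1-\delta)\Delta_Y\Big\rangle
=\frac d2\,\frac{1+(1-\gamma^2)O}{1+O}\,\big[1+\delta(t^{-2}-1)\big].\label{K}
\end{equation}
Thus $K$ decreases as $M/m$ grows. The probability density of $\mathbf Y$ is
\begin{equation}
p(\mathbf Y)\propto e^{-Y^2}+e^{-(1-\gamma^2)Y^2}.\label{pY}
\end{equation}

\section{Results and analysis}

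\subsection{Methodology}

\emph{Open channels.} Consider any quark model that conserves $L$ and parity, such as Eq.~(\ref{H}) or the model of Ref.~\cite{He}. A two-meson channel has internal orbital momenta $l_1,l_2$, relative momentum $l_\rho$, and parity $(-1)^{l_1+l_2+l_\rho}$.

Every sector other than $0^-$ contains the channel $1S+1P$. One takes $l_\rho=L+1$ if $P=(-1)^L$, and $l_\rho=L\ge1$ otherwise. The two mesons are in different orbitals, so the Pauli principle forbids no value of $I$ or $S$. With the meson masses of Refs.~\cite{He,DengZhu}, each state in (\ref{nine}) lies more than 300 MeV above such a channel.

If $L=0$ and one of the three orbital momenta vanishes, the other two are equal and the parity is positive. So $L^P=0^-$ requires $l_1,l_2,l_\rho\ge1$. This is the only sector in which nothing lies below $1P+1P$.

\emph{Stability criterion.} We next show that the essential spectrum of $H$ in the $0^-$ sector lies in $[2E_{1P},\infty)$. Let $L_i^2$ be the sum of the two squared string lengths of pairing $i$. By Persson's theorem~\cite{Cycon}, it suffices to bound the energy of functions supported where $L_1^2+L_2^2>R'^2$, as $R'\to\infty$.

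Fix $R\ll R'$, and split such a function with a smooth partition of unity into three pieces, supported where $L_1<2R$, where $L_2<2R$, and where $L_1,L_2>R$. The partition preserves $L^P$ and costs an energy $O(R^{-2})$.

On the first piece the two string vectors of pairing 2 have the bounded sum $\mathbf z$, so both are long. Hence $\min(V_1,V_2)=V_1$ and $U\to0$. The Hamiltonian is then that of two free mesons, which is at least $2E_{1P}$ because $l_1,l_2\ge1$. The second piece is treated identically.

On the third piece each pairing has a string longer than $R/\sqrt2$. The kinetic energy controls the negative parts of $v$ and $U$. The energy is therefore at least $v(R/\sqrt2)$ minus a constant, which exceeds $2E_{1P}$ for large $R$.

Consequently, a $0^-$ trial state with $\Delta E\equiv\langle H\rangle-2E_{1P}<0$ proves the existence of a normalizable eigenstate. Without the restriction on $L^P$, the same proof places the essential spectrum in $[2E_{1S},\infty)$.

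\emph{Potential energy.} We need the moments of
\[
w=\min_\pm|\mathbf Y\mp t\mathbf X|^2
\]
in the state (\ref{psi}). Define
\[
G_\gamma(\tau)=\frac{2}{\pi^d}\int_{\mathbf X\cdot\mathbf Y>0}e^{-X^2-Y^2+2\gamma\mathbf X\cdot\mathbf Y-\tau|\mathbf Y-t\mathbf X|^2}\,d^dX\,d^dY,
\qquad A_n(\gamma)=(-\partial_\tau)^nG_\gamma(0).
\]
Expanding $\cosh^2$ and using the symmetry $\mathbf X\to-\mathbf X$, we have
\begin{equation}
\langle w^n\rangle=\frac{A_n(\gamma)+2A_n(0)+A_n(-\gamma)}{A_0(\gamma)+2A_0(0)+A_0(-\gamma)}.\label{mom}
\end{equation}

At $\tau=0$, the quantities $\alpha_\pm=\frac12(1\mp\gamma)|\mathbf X\pm\mathbf Y|^2$ are independent gamma variables of shape $d/2$. The ratio $s=(\alpha_--\alpha_+)/(\alpha_-+\alpha_+)$ then has a density proportional to $(1-s^2)^{d/2-1}$, and $\mathbf X\cdot\mathbf Y>0$ means $s<\gamma$. This condition has probability $[1+F(\gamma)]/2$, where
\[
F(\gamma)=g_d\int_0^\gamma(1-s^2)^{d/2-1}ds,\qquad g_3=\frac4\pi,\quad g_5=\frac{16}{3\pi}.
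\]
The values we use are $F(1/\sqrt2)=\frac12+\frac1\pi$ for $d=3$, and $F(0.6)=\frac2\pi(\arcsin0.6+0.6848)$ for $d=5$.

For general $\tau$, rescaling $\mathbf X$ and $\mathbf Y$ gives
\[
G_\gamma(\tau)=\Theta^{-d/2}\Big[1+F\Big(\frac{\gamma+\tau t}{\sqrt D}\Big)\Big],\qquad
D=(1+\tau)(1+t^2\tau),\qquad \Theta=1-\gamma^2+2\tau(\kappa-\gamma t),
\]
with $\kappa=(1+t^2)/2$. Differentiation shows that $\Theta G_\gamma'+\frac d2\Theta'G_\gamma=g_dB(\tau)$, where
\[
B(\tau)=\big[t-\gamma\kappa+\tau t(\kappa-\gamma t)\big]D^{-(d+1)/2}.
\]
Writing $B_n=(-\partial_\tau)^nB(0)$, we obtain
\begin{equation}
A_0=\frac{1+F(\gamma)}{(1-\gamma^2)^{d/2}},\qquad
(1-\gamma^2)A_{n+1}=(2n+d)(\kappa-\gamma t)A_n-g_dB_n.\label{rec}
\end{equation}

For quadratic confinement, $\min(V_1,V_2)=\frac k2z^2+kr_0^2w$. The $\mathbf x,\mathbf y$ part of the energy at $U=0$ is then $K/(2\mu r_0^2)+kr_0^2\langle w\rangle$. Its minimum over $r_0$ is
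\begin{equation}
\omega\sqrt{K\langle w\rangle}.\label{opt}
\end{equation}
Table~\ref{t1} evaluates Eqs.~(\ref{K}), (\ref{mom}) and (\ref{rec}) for three trial functions. In each case Eq.~(\ref{opt}) is below $d\omega/2$, the value for separated mesons.

\begin{table}[h]
\caption{Trial functions. The last column is rounded upward and remains an upper bound for all larger $M/m$.}\label{t1}
\begin{tabular}{ccccccc}
\hline\hline
$d$&$\gamma$&$t$&$M/m$&$K$&$\langle w\rangle$&$\sqrt{K\langle w\rangle}$\\ \hline
3&$1/\sqrt2$&0.80&$17/3$&1.41413&1.42730&1.4207\\
5&0.6&0.75&8&2.47473&2.51680&2.4957\\
5&0.6&0.70&15&2.42605&2.46172&2.4439\\
\hline\hline
\end{tabular}
\end{table}

\subsection{S-wave $D_1D_1$, $D_1D_2^*$ and $D_2^*D_2^*$ states}

\emph{Result 1. Let $v=kr^2$ and $M/m\ge17/3$, and let $U$ be zero or given by Eq.~(\ref{U}). For every $N\ge0$, $H$ has normalizable eigenstates at least $0.079\,\omega$ below the two-meson threshold $(N+3)\omega$. They have $IS=01,10,11,12$, orbital momenta $L=N,N-2,\dots$, and parity $(-1)^N$.}

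In this case $H=H_z+H_{xy}$, where $H_z=-\Delta_z/\mu+kz^2/2$ has the levels $(N+\frac32)\omega$. The separation is of the same kind as in Kohn's theorem~\cite{Kohn}, and $U$ does not disturb it. Since $2E_{1S}=3\omega$, the essential spectrum of $H_{xy}$ lies in $[\frac32\omega,\infty)$. The first row of Table~\ref{t1} gives the trial energy $1.4207\,\omega+\langle U\rangle$.

It remains to show that $\langle U\rangle\le0$. The $\sigma$ term is negative. The other terms of Eq.~(\ref{U}) have the Fourier transform
\[
-\frac{g_{ch}^2}{12m^2}\big[n_\pi\Gamma_\pi(q)+n_\eta\Gamma_\eta(q)\big],\qquad
\Gamma_\chi=\frac{q^2}{q^2+m_\chi^2}\,\frac{\Lambda_\chi^2}{q^2+\Lambda_\chi^2}.
\]
Here $0\le\Gamma_\eta\le(\Lambda_\eta/\Lambda_\pi)^2\Gamma_\pi\le1.6\,\Gamma_\pi$. The function $\psi$ is even in $\mathbf x$ and in $\mathbf y$, so Eq.~(\ref{pauli}) gives $(n_\pi,n_\eta)=(9,-3\epsilon)$ for $I=0$ and $(1,\epsilon)$ for $I=1$. In both cases the Fourier transform is nonpositive. That of the density (\ref{pY}) is positive, so $\langle U\rangle\le0$.

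Thus, for each isospin, $H_{xy}$ has a rotationally invariant bound state, even in $\mathbf x$ and $\mathbf y$, below $(\frac32-0.079)\omega$. We multiply it by any eigenfunction of $H_z$. Both exchanges leave $\mathbf z$ unchanged, so Eq.~(\ref{pauli}) still applies and gives the stated $IS$. This proves Result 1.

The level $N=2$ lies just below the $1P+1P$ threshold and has $L=0$ or $2$. Its configurations are
\[
ISL=010,\ 012,\ 100,\ 102,\ 110,\ 112,\ 120,\ 122 .
\]
These are all the states in (\ref{nine}) except $001$. For charm their binding energy is at least 21 MeV. They are embedded in the $1S+1S$ and $1S+1P$ continua, but cannot decay into them because $N$ is conserved.

At large separation, the operator creating a $\mathbf z$ quantum is $(\mathbf a_1^\dagger+\mathbf a_2^\dagger)/\sqrt2$, where $\mathbf a_i^\dagger$ excites meson $i$. The two mesons therefore carry $n$ and $N-n$ quanta with probability $\binom Nn2^{-N}$. For $N=2$, half of the long-range tail is $1P+1P$. The other half is $1S+2S$ for $L=0$ and $1S+1D$ for $L=2$. The exact states thus contain channels absent from the basis of Ref.~\cite{He}. The levels $N=3$ and $4$ include $1P+1D$ and $1D+1D$ molecules.

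The spin-flavor structure agrees with Ref.~\cite{He}. For $ISL=010$ and $110$, the $\pi$ contributions reported there are $-12.5$ and $-1.3$ MeV, and the $\eta$ contributions are $0.9$ and $-0.3$ MeV. These match our factors 9 and $-3$. Our construction does not produce the state $001$.

\subsection{$L^P=0^-$ states}

The conservation of $N$ is special to quadratic confinement. The $0^-$ selection rule holds for every central potential. It involves two P-wave mesons in a relative P wave, a configuration not considered in Ref.~\cite{He}.

\emph{Result 2. Let $U=0$. For every $v$ allowed in Sec.~II, at fixed $\mu$, the $0^-$ sector has a bound state once $M/m$ is large enough. For $v=kr^2$ it has bound states with $IJ^P=01^-$ and $10^-$ whenever $M/m\ge8$. Their binding energy exceeds $0.056\,\omega$ if $M/m\ge15$.}

For the first statement we work in five dimensions. Let $\mathbf r_{1,2}$ be the internal coordinates of pairing 1, $\boldsymbol\rho$ the separation of the two mesons, and $\phi>0$ the ground state of $h$. For the trial function $\phi(r_1)\phi(r_2)e^{-\rho^2}$,
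\[
\Delta E=\frac{\delta(1-\delta)}{\mu}\langle-\Delta_\rho\rangle-\big\langle\max(V_1-V_2,0)\big\rangle .
\]
The first term vanishes as $\delta\to0$. At $\delta=0$ the strings of pairing 2 are $\mathbf r_1+\boldsymbol\rho$ and $\mathbf r_2-\boldsymbol\rho$. Hence $V_1>V_2$ on an open set, near $\mathbf r_2=-\mathbf r_1=\boldsymbol\rho$ with $\rho$ large. By Fatou's lemma the last average stays bounded away from zero, so $\Delta E<0$ for small $\delta$. The same inequality then holds in at least one permutation sector, and all four sectors are allowed.

For $v=kr^2$ we take $f$ to be $\psi$ times the five-dimensional ground state of $H_z$. Since $E_{1P}=\frac52\omega$,
\[
\Delta E=\omega\Big(\sqrt{K\langle w\rangle}-\frac52\Big).
\]
The last two rows of Table~\ref{t1} give the stated bounds. The function $\mathcal Df$ is odd in $\mathbf x$ and in $\mathbf y$. Equation~(\ref{pauli}) with $L=0$ then gives $IJ^P=01^-$ and $10^-$. This proves Result 2.

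Two P-wave bottom mesons are therefore bound by at least 14 MeV for $v=kr^2$.

The bound also covers one bottom and one charmed meson. Put $2/M=1/m_b+1/m_c$. The kinetic energy acquires a term proportional to $\nabla_x\cdot\nabla_z$, which is odd in $\mathbf x$ and has zero expectation value. With $\delta=0.10375$, $\gamma=0.6$ and $t=0.75$, the trial energy is $4.9891\,\omega=1296.2$ MeV. The threshold is $\frac52(\omega_b+\omega_c)=1298.5$ MeV, so this molecule is bound as well.

\subsection{Coulomb and linear terms}

We now show that the $0^-$ molecules persist for realistic anharmonic potentials. For the potential (\ref{v}), with $b+k>0$, define $r_0>0$ uniquely by
\begin{equation}
b\ell_1^3+k\ell_2^4=\frac1{2\mu},\qquad \ell_1=\frac{r_0}{1.4},\qquad \ell_2=\frac{r_0}{0.94}.\label{scale}
\end{equation}

\emph{Result 3. Let $U=0$, $M/m\ge15$ and $a\le b\ell_1^2+2k\ell_2^3$. Then $H$ has $0^-$ bound states with $IJ^P=01^-$ and $10^-$, and}
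\begin{equation}
E-2E_{1P}\le-0.009\,b\ell_1-0.04\,k\ell_2^2.\label{main}
\end{equation}

We first bound the four-body energy from above. Take $f=\psi\,e^{-Z^2/2}$, with $d=5$, $\gamma=0.6$ and $t=0.7$. Replacing $\min(V_1,V_2)$ by $V_1$ for $\mathbf X\cdot\mathbf Y>0$, and by $V_2$ otherwise, can only raise the energy. Hence
\[
\tfrac12\langle H\rangle\le\frac{K+5/2}{4\mu r_0^2}+\langle v(r_0\varrho)\rangle,\qquad \varrho=\frac{|\mathbf Z+\mathbf u|}{\sqrt2},
\]
where $\mathbf u$ is the shorter of $\mathbf Y\mp t\mathbf X$, so that $u^2=w$. Table~\ref{t1} gives $(K+\frac52)/2<2.4631$ and $\langle\varrho^2\rangle=(\frac52+\langle w\rangle)/2<2.481$.

To average the other powers over $\mathbf Z$, we use
\[
\frac1R=\frac1{\sqrt\pi}\int_0^\infty s^{-1/2}e^{-sR^2}ds,\qquad
R=\frac1{2\sqrt\pi}\int_0^\infty s^{-3/2}\big(1-e^{-sR^2}\big)ds .
\]
With $I_n(w)=\int_0^1s^ne^{-ws^2}ds$, the averages are
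\[
f_-(w)\equiv\langle\varrho^{-1}\rangle_Z=\sqrt{\frac8\pi}\,(I_0-I_2),\qquad
f_+(w)\equiv\langle\varrho\rangle_Z=\frac{e^{-w}+2(1+w)I_0-I_2}{\sqrt{2\pi}} .
\]
Here $I_0=\sqrt{\pi/4w}\,\mathrm{erf}\sqrt w$ and $I_2=(I_0-e^{-w})/2w$. Moreover,
\[
f_+'(w)=\frac1{\sqrt{2\pi}}\int_0^1(1-s^2)^2e^{-ws^2}ds .
\]
It follows that $f_-^{(4)}>0$ and $f_+^{(4)}<0$ for all $w\ge0$.

\begin{table}[h]
\caption{The recurrence (\ref{rec}) for $d=5$ and $t=0.7$.}\label{t2}
\begin{tabular}{r|ccc|cccc}
\hline\hline
$\gamma$&$B_0$&$B_1$&$B_2$&$A_0$&$A_1$&$A_2$&$A_3$\\ \hline
$0.6$&0.253&0.90341&3.962554&5.632394&13.62990&46.05366&199.9686\\
$0$&0.700&2.60750&11.928630&1&2.53664&8.80196&38.7665\\
$-0.6$&1.147&4.31159&19.894706&0.471122&1.24543&4.43271&19.8479\\
\hline\hline
\end{tabular}
\end{table}

From Table~\ref{t2} and Eq.~(\ref{mom}),
\[
\langle w\rangle=2.46172,\qquad\langle w^2\rangle=8.40256,\qquad\langle w^3\rangle=36.6939 .
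\]
The two-point distribution with the same three moments has nodes $w_1=1.61289$ and $w_2=5.22137$, with weights $0.76477$ and $0.23523$.

Consider the cubic that matches $f_\pm$ and its derivative at both nodes. Its average is given exactly by the two-point distribution. The remainder is $f_\pm^{(4)}(\xi)(w-w_1)^2(w-w_2)^2/24$, which has a fixed sign. Therefore
\begin{align*}
\langle\varrho^{-1}\rangle&\ge0.76477\times0.81125+0.23523\times0.55977>0.752,\\
\langle\varrho\rangle&\le0.76477\times1.37347+0.23523\times1.91041<1.5 .
\end{align*}

By hypothesis we can write $a=\lambda_1b\ell_1^2+\lambda_2k\ell_2^3$, with $0\le\lambda_1\le1$ and $0\le\lambda_2\le2$. Using Eq.~(\ref{scale}), we arrive at
\begin{equation}
\begin{aligned}
\tfrac12\langle H\rangle&\le\frac{2.4631}{2\mu r_0^2}-\frac{0.752\,a}{r_0}+1.5\,br_0+2.481\,kr_0^2\\
&\le b\ell_1(3.3567-0.5371\lambda_1)+k\ell_2^2(4.9798-0.8\lambda_2).
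\end{aligned}\label{up}
\end{equation}

We next bound the threshold from below. The meson Hamiltonian splits as
\[
h=b\ell_1\Big(-\ell_1^2\Delta-\frac{\lambda_1\ell_1}{r}+\frac r{\ell_1}\Big)
+k\ell_2^2\Big(-\ell_2^2\Delta-\frac{\lambda_2\ell_2}{r}+\frac{r^2}{\ell_2^2}\Big).
\]
Let $e_j(\lambda)$ be the lowest P-wave level of $-\Delta-\lambda/r+r^j$. Then $E_{1P}\ge b\ell_1e_1(\lambda_1)+k\ell_2^2e_2(\lambda_2)$. Each $e_j$ is a minimum of affine functions of $\lambda$, hence concave, so only its endpoint values are needed.

For $j=1$ these are the published two-body eigenvalues $e_1(0)=3.36125$~\cite{Ciftci} and $e_1(1)=2.825647$~\cite{HallSaad}. For $j=2$ we have $e_2(0)=5$.

To bound $e_2(2)$, note that $\int|\nabla\phi+W\hat{\mathbf r}\phi|^2\ge0$ gives the local-energy inequality $-\Delta\ge W'+4W/r-W^2$ in five dimensions. With $W=r+4/(7+5r)$ it becomes
\[
-\Delta-\frac2r+r^2\ge3.4+\frac{6r^2-17.6r+14}{r(7+5r)^2}.
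\]
The numerator is positive because $17.6^2<4\times6\times14$. Thus $e_2(2)\ge3.4$, and
\begin{equation}
E_{1P}\ge b\ell_1(3.3612-0.5356\lambda_1)+k\ell_2^2(5-0.8\lambda_2).\label{low}
\end{equation}
Subtracting Eq.~(\ref{low}) from Eq.~(\ref{up}) proves Result 3.

For the Coulomb-plus-linear potential, the condition reads $a\le(b/4\mu^2)^{1/3}$. With $b=0.18$ GeV$^2$ and $\mu=0.3$ GeV this allows $a\le0.79$, well above the usual $a\approx0.5$.

For the Coulomb-plus-quadratic potential of Ref.~\cite{He}, the condition is $a\le\sqrt{\omega/\mu}$. This equals $0.977$ for bottom, so $a=0.90$ is covered. The actual value $\delta<0.054$ lowers $4.9798$ in Eq.~(\ref{up}) to $4.9683$. The binding energy is then at least $0.0317\,\omega$, or 8 MeV.

These bottom states remain bound when meson exchange is restored. Here $\sqrt2\,r_0=1.013$ fm, and by Eq.~(\ref{pY}) the radial density of $y$ is below $0.7\,y^4$ in fm units. Hence
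\[
\langle\nu^2e^{-\nu y}/y\rangle<4.2/\nu^2\quad\text{for every }\nu>0.
\]
We have $C_\pi<3.62$ MeV\,fm$^3$ and $C_\eta<4.91$ MeV\,fm$^3$, with $n_\pi=-3$ and $n_\eta=\epsilon$ or $-3\epsilon$. The repulsive terms of Eq.~(\ref{U}) then contribute less than 2.6 MeV for $\pi$ and 1.7 MeV for $\eta$. Even if every attractive term of $U$ is dropped, more than 3 MeV of binding remains.

\subsection{Limitations}

Our Hamiltonian differs from that of Ref.~\cite{He}, so our bounds are not corrections to the energies computed there. The channel analysis at the start of Sec.~IV\,A applies to both models. The existence proofs use adiabatic color, which is known to favor binding~\cite{VVR2}.

Result 1 requires exactly quadratic confinement. With a Coulomb term, $N$ is no longer conserved and nothing protects those eight states. Results 2 and 3 do not reach the charm mass ratio, so we have not shown that two charmed mesons bind in the $0^-$ sector.

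Finally, stability refers to the four-body Hamiltonian. Spin-orbit and tensor forces mix values of $L$, and a physical P-wave meson can emit a pion. Both effects would give the molecules a width.

\section{Summary}

We have proved that the covalent bond of the flip-flop model binds two P-wave heavy mesons with all two-meson channels included. For quadratic confinement with meson exchange, eight of the nine configurations of Ref.~\cite{He} are exact eigenstates, bound by at least 21 MeV for charm. They form the $N=2$ level of an infinite tower.

For general central forces, only the $L^P=0^-$ sector is protected by angular momentum and parity. It contains new molecules with $IJ^P=01^-$ and $10^-$, for $M/m\ge8$ with quadratic confinement and for $M/m\ge15$ with the potentials of Result 3. They lie just below the threshold of two P-wave bottom mesons, near 11.5 GeV. Whether their charmed partners bind, and whether they survive dynamical color, remain open.

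\end{document}
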